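\documentclass[amsmath,amssymb,prd,nofootinbib,twocolumn]{revtex4}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Exact Range of Tendex and Vortex Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tendicities and vorticities, the eigenvalues of the electric and magnetic parts of the Weyl tensor, depend on the observer and are constrained by four curvature invariants. We determine exactly which eigenvalues can be measured in a given gravitational field, for every Petrov type. For type I the answer consists of one equation and one inequality, and generic allowed values are measured by exactly eight observers. The eigenvalues, the invariants and one topological sign determine the angles between tendex and vortex lines, as well as the Petrov type. We further show that generic allowed eigenvalue fields in a type I region are locally realized, almost everywhere, by a Lipschitz slicing. We illustrate the results analytically for Schwarzschild and Kasner spacetimes.
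\end{abstract}

\maketitle

Tendex and vortex lines display spacetime curvature through its tidal and frame-dragging effects \cite{Owen,Nichols}. They follow the eigenvectors of the electric and magnetic parts of the Weyl tensor, whose eigenvalues are called tendicities and vorticities. All of these objects change with the slicing. Dennison and Baumgarte \cite{DB} identified four combinations of the eigenvalues, and of the angles between the eigenvectors, that do not change. This leaves the converse question of which tendicities and vorticities can actually be produced by a change of slicing.

Earlier answers concern special observers. It is known when an observer exists for whom one of the two parts vanishes \cite{McIntosh,Costa}, or for whom they are proportional \cite{Ferrando}. The principal observers, who minimize the super-energy, can be constructed explicitly \cite{Wylleman}. In this paper we find the entire range of the six eigenvalues for every Petrov type (Theorem 1), count the observers who measure given values (Theorem 2), and realize prescribed eigenvalue fields by a slicing (Theorem 3). To our knowledge these results are new. None of them uses the field equations.

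The electromagnetic version of the problem shows what to look for. Lorentz transformations act on the vector ${\bf E}+{\rm i}{\bf B}$ as complex rotations, and relate any two nonzero vectors with the same square. For a nonzero field with invariants $\I_1^{\rm EM}=E^2-B^2$ and $\I_2^{\rm EM}={\bf E}\cdot{\bf B}$, two magnitudes $(E,B)\neq(0,0)$ are therefore measured by some observer exactly when
\begin{equation}\label{EM}
E^2-B^2=\I_1^{\rm EM},\qquad EB\geq|\I_2^{\rm EM}|.
\end{equation}
The second invariant then fixes the angle between the fields, and infinitely many observers measure the same values.

In general relativity, an observer with an orthonormal triad describes the Weyl tensor by a pair of real, symmetric, traceless $3\times3$ matrices $\E$ and $\B$. We order their eigenvalues $\lambda_{Ek}$ and $\lambda_{Bk}$ increasingly. With $Q=\E+{\rm i}\B$, the invariants of \cite{DB} are the real and imaginary parts of $\I=\tr Q^2/2$ and $\J=-\tr Q^3/6$,
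\begin{align}
\I_1&=\tfrac12(\tr\E^2-\tr\B^2), \qquad \I_2=\tr\E\B,\nonumber\\
\J_1&=-\tfrac16\tr\E^3+\tfrac12\tr\E\B^2,\label{inv}\\
\J_2&=\tfrac16\tr\B^3-\tfrac12\tr\E^2\B.\nonumber
\end{align}
The eigenvalues $q_k$ of $Q$ are the roots of $z^3-\I z+2\J$.

We use the following standard facts \cite{Stephani}. Proper orthochronous Lorentz transformations act as $Q\to OQO^T$, where $O$ ranges over $SO(3,\mathbb C)$ and the real $O$ are spatial rotations. Two symmetric matrices are related in this way exactly when they have the same Jordan form. Hence a pair $(\E,\B)$ is measured by some observer if and only if it has the correct invariants and the correct Petrov type. The type is I when the $q_k$ are distinct. Otherwise there is a repeated root $q$, and $Q-q$ has rank two for types II ($q\neq0$) and III ($q=0$), rank one for types D ($q\neq0$) and N ($q=0$), and rank zero for type O.

To generalize (\ref{EM}), consider the duality-rotated tensor
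\begin{equation}
X(\varphi)=\E\cos\varphi+\B\sin\varphi
\end{equation}
and its traces $a(\varphi)=\tr X^2$ and $c(\varphi)=\tr X^3$. Using (\ref{inv}) to eliminate the mixed traces, we find
\begin{align}
a&=W+\I_1\cos2\varphi+\I_2\sin2\varphi,\label{a}\\
c&=S_E\cos\varphi+S_B\sin\varphi\nonumber\\
&\quad+3\sin2\varphi\,(\J_1\sin\varphi-\J_2\cos\varphi),\label{c}
\end{align}
where $W=\frac12\sum_k(\lambda_{Ek}^2+\lambda_{Bk}^2)$, $S_E=\sum_k\lambda_{Ek}^3$ and $S_B=\sum_k\lambda_{Bk}^3$. The angles have dropped out. The characteristic polynomial of $X$ is $z^3-az/2-c/3$, with discriminant $(a^3-6c^2)/2$, and its roots must be real.

Given $\I$ and $\J$, we therefore call two real traceless triples $\lambda_{Ek}$, $\lambda_{Bk}$ {\em admissible} if
\begin{equation}\label{adm}
\frac12\sum_{k}(\lambda_{Ek}^2-\lambda_{Bk}^2)=\I_1,\qquad a^3\geq6c^2\ \ \mbox{for all }\varphi,
\end{equation}
with $a$ and $c$ defined by (\ref{a}) and (\ref{c}). They are {\em strictly admissible} if the inequality is strict for all $\varphi$. The inequality can also be written as a lower bound on the super-energy,
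\begin{equation}\label{Wbound}
W\geq\max_\varphi\left[(6c^2)^{1/3}-\I_1\cos2\varphi-\I_2\sin2\varphi\right],
\end{equation}
whose right-hand side depends on the eigenvalues only through $S_E$ and $S_B$.

Some admissible values play a special role. Here and below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We call the values {\em axial}, based on the root $q_k$, if for some $\rho\geq0$ both triples have the form
\begin{equation}\label{axial}
r_k,\qquad-\frac{r_k}{2}\pm\sqrt{\frac{(r_i-r_j)^2}{4}+\rho^2},
\end{equation}
with $r=\re q$ for the tendicities and $r=\im q$ for the vorticities. For $\rho=0$ the triples are the real and imaginary parts of the roots; we call these the {\em principal} values.

\medskip\noindent{\bf Theorem 1.} {\em At a point where the Weyl tensor is nonzero, the tendicities and vorticities measured by the various observers are exactly

(a) for type I, all admissible values;

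(b) for types II and III, all admissible values except the principal ones;

(c) for types D and N, the axial values based on the repeated root, with $\rho\geq0$ for type D and $\rho>0$ for type N.}
\medskip

The proof rests on finding all pairs $(\E,\B)$ with given $a$ and $c$. We say that two pairs belong to the same {\em class} if they differ by a spatial rotation. If $a^3>6c^2$ for all $\varphi$, the eigenvalues of $X(\varphi)$ are always distinct, and we can follow a unit eigenvector of the middle eigenvalue continuously from $\varphi=0$ to $\varphi=\pi$. Since $X(\pi)=-X(0)$, this vector returns to itself up to a sign $\sigma$, which we call the {\em twist} of the pair. The twist is unchanged by rotations and by small perturbations.

\medskip\noindent{\bf Lemma.} {\em Let $a$ and $c$ be real forms of degrees two and three in $(\cos\varphi,\sin\varphi)$, with $a^3\geq6c^2$. If equality holds for some $\varphi$, exactly one class has $\tr X^2=a$ and $\tr X^3=c$. Otherwise exactly two classes do, one with $\sigma=+1$ and one with $\sigma=-1$.}
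\medskip

For existence we use the theorem of Helton and Vinnikov \cite{HV}, in the form given in \cite{LPR}: a real form $P(z,x,y)$ of degree $d$, with $P(1,0,0)=1$ and with only real roots $z$ for all real $x,y$, equals $\det(z-x\E-y\B)$ for some real symmetric $d\times d$ matrices $\E$ and $\B$. When the cubic curve $P=0$ is smooth, the count of two classes is also known \cite{Vinnikov,PSV}. Our reduction to one unknown is similar to that of Dey \cite{Dey}, and a related existence criterion for complex $3\times3$ matrices appears in \cite{Blaschke}. Because types D and N always give singular curves, we give a count that covers all cases and that also identifies the twist.

{\em Proof of the Lemma.} Applying the Helton--Vinnikov theorem to $z^3-a(x,y)z/2-c(x,y)/3$ gives at least one traceless pair. Prescribing $a$ and $c$ amounts to prescribing the seven traces $a_n=\tr\E^{2-n}\B^n$ and $c_n=\tr\E^{3-n}\B^n$. We work in an eigenframe of $\E$ and write $b_k=\B_{kk}$ and $y_k=\B_{ij}$, so that
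\begin{equation}\label{det}
\frac{c_3}{3}=\det\B=b_1b_2b_3+2y_1y_2y_3-\sum_kb_ky_k^2.
\end{equation}

Suppose first that equality holds somewhere. After a duality rotation it holds at $\varphi=0$, so we may take $\E=\diag(\lambda,\lambda,-2\lambda)$, with $c_0=-6\lambda^3$. If $\lambda=0$, the class is fixed by the eigenvalues of $\B$. Otherwise we rotate about the third axis until $y_1=0$ and $y_2\geq0$. Then
\begin{equation}
a_1=-3\lambda b_3,\qquad c_2=\lambda\left[a_2-3(b_3^2+y_2^2)\right]
\end{equation}
fix $b_3$ and $y_2$. Together with $\tr\B=0$ and $\tr\B^2=a_2$, this fixes the trace and determinant of the upper $2\times2$ block of $\B$. If $y_2=0$, a further rotation diagonalizes this block. If $y_2>0$, eq.~(\ref{det}) fixes $b_2$, hence $b_1$ and $y_3^2$, and a half-turn about the second axis reverses the sign of $y_3$ alone. In every case the class is unique.

Now suppose that the inequality is strict. Then $\E=\diag(\lambda_1,\lambda_2,\lambda_3)$, where $\lambda_1<\lambda_2<\lambda_3$ are fixed by $a_0$ and $c_0$. The equations for $\tr\B$, $a_1$ and $c_1$ are equivalent to
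\begin{equation}\label{bk}
b_k=\frac{c_1+\lambda_ka_1}{(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)},
\end{equation}
and those for $a_2$ and $c_2$ to
\begin{align}
\sum_ky_k^2&=\frac12\Big(a_2-\sum_kb_k^2\Big)\equiv A_0,\nonumber\\
\sum_k\lambda_ky_k^2&=\sum_k\lambda_kb_k^2-c_2\equiv A_1.
\end{align}
With $t=y_2^2$ as a parameter, the solution is
\begin{equation}\label{yk}
y_1^2=\beta_1(T_1-t),\qquad y_3^2=\beta_3(T_3-t),
\end{equation}
where
\begin{align}
\beta_1&=\frac{\lambda_3-\lambda_2}{\lambda_3-\lambda_1},&T_1&=\frac{\lambda_3A_0-A_1}{\lambda_3-\lambda_2},\nonumber\\
\beta_3&=\frac{\lambda_2-\lambda_1}{\lambda_3-\lambda_1},&T_3&=\frac{A_1-\lambda_1A_0}{\lambda_2-\lambda_1}.
\end{align}
The $y_k$ are real when $0\leq t\leq T\equiv\min(T_1,T_3)$.

The remaining rotations are the half-turns about the axes, each of which reverses two of the $y_k$. A class is thus specified by $t$ and $s=y_1y_2y_3$, that is, by a point of the curve
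\begin{equation}
\Gamma:\quad s^2=\beta_1\beta_3\,t(T_1-t)(T_3-t),\quad0\leq t\leq T.
\end{equation}
The last equation, (\ref{det}), reads $2s=\ell(t)$, where $\ell=c_3/3-b_1b_2b_3+\sum_kb_ky_k^2$ is an affine function of $t$. The classes therefore correspond one-to-one to the distinct roots in $[0,T]$ of the cubic
\begin{equation}\label{f}
f(t)=4\beta_1\beta_3\,t(T_1-t)(T_3-t)-\ell(t)^2.
\end{equation}

There are at least two such roots. Indeed, $\Gamma$ does not depend on $c_3$, and the strict inequality survives small changes of $c_3$ in both directions. By the existence theorem, $\det\B$ takes values on $\Gamma$ both above and below $c_3/3$. Hence $T>0$, the curve $\Gamma$ is a closed loop, and $\det\B=c_3/3$ at two or more of its points.

There are also at most two. We have $f\leq0$ at $\max(T_1,T_3)$ and $f\to+\infty$ for large $t$, so the largest root is at least $\max(T_1,T_3)$. Either it exceeds $T$, or it equals $T=T_1=T_3$. In the latter case $\ell(T)=0$ and the root is double. Thus $f$ has real roots $t_1<t_2\leq t_3$, and the two classes correspond to $t_1$ and $t_2$.

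These roots depend continuously on $(a,c)$, and so do the corresponding $y_k^2$ and $s$. The twist of each class is therefore locally constant. The set of $(a,c)$ with $a^3>6c^2$ is connected, since we can scale $c$ to zero and then deform the positive form $a$ linearly to a constant. It suffices to examine $a=2$, $c=0$, for which $\E=\diag(-1,0,1)$, $b_k=0$ and $f=t(1-t)^2$. For $t_2=1$ we have $y_1=y_3=0$, and the middle eigenvector is $(0,1,0)$ for all $\varphi$. For $t_1=0$ we have $y_1=y_3=1/\sqrt2$, and the middle eigenvector is $(\sin\varphi,\sqrt2\cos\varphi,-\sin\varphi)/\sqrt2$. Hence $t_2$ always has $\sigma=+1$, and $t_1$ always has $\sigma=-1$. $\square$

The proof is constructive. Equations (\ref{bk})--(\ref{f}) give $\B$ in the eigenframe of $\E$, and hence all angles between tendex and vortex lines, in terms of the eigenvalues, the invariants and $\sigma$. The twist itself can be evaluated without following an eigenvector. Since $f'(t_1)>0\geq f'(t_2)$, differentiating (\ref{f}) shows that $\sigma=-1$ exactly when
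\begin{equation}
\sum_{k}(\lambda_i-\lambda_j)\left(y_i^2y_j^2-b_k\,y_1y_2y_3\right)>0.
\end{equation}

We next consider pairs with a {\em common axis}, that is, a real direction that is an eigendirection of both $\E$ and $\B$. In an adapted frame,
\begin{equation}\label{block}
Q=\begin{pmatrix}q_k&0&0\\0&-q_k/2+\mu&\nu\\0&\nu&-q_k/2-\mu\end{pmatrix}
\end{equation}
with $\mu^2+\nu^2=(q_i-q_j)^2/4$. The identity $2(\re w)^2=|w|^2+\re w^2$ shows that $X(\varphi)=\re(e^{-{\rm i}\varphi}Q)$ has the eigenvalues (\ref{axial}), with $r=\re(e^{-{\rm i}\varphi}q)$ and
\begin{equation}
2\rho^2=|\mu|^2+|\nu|^2-|\mu^2+\nu^2|.
\end{equation}
Every $\rho\geq0$ occurs, as one sees by taking $\mu^2$ and $\nu^2$ of opposite phase. So the axial values are exactly those realized by a pair with a common axis. The principal values are realized by a diagonal $Q$. They are not strictly admissible, because $r_1=r_2$ for some $\varphi$.

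In the strict case the largest eigenvalue of $X(\varphi)$ is always positive and the smallest always negative, whereas $r_k$ changes sign under $\varphi\to\varphi+\pi$. A common axis must then belong to the middle eigenvalue. Consequently {\em a strict pair has at most one common axis, and if it has one, then $\sigma=+1$.}

{\em Proof of Theorem 1.} We have seen that measured values are admissible. Conversely, for admissible values the Lemma gives a pair with the traces (\ref{a}) and (\ref{c}). This pair has the prescribed eigenvalues and, by (\ref{inv}), the prescribed invariants. Only its Petrov type remains to be checked. If the roots are distinct the type is I, which proves (a).

Suppose that there is a repeated root $q$. For types D and N we can write $Q-q=ww^T$ with a complex vector $w$. A real vector orthogonal to $\re w$ and $\im w$ is then a common axis with eigenvalue $q$, so the values are axial and based on $q$. Conversely, take $q_k=q$ in (\ref{block}). If $q\neq0$, the lower block has the distinct eigenvalues $q$ and $-2q$, and the type is D. If $q=0$, the block is nilpotent, and it is nonzero exactly when $\rho>0$. This proves (c).

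For (b), admissible values that are not axial and based on $q$ can only be realized by a pair of type II or III. The axial values based on $q$ with $\rho>0$ are strictly admissible, because the three numbers $r$ and $-r/2\pm(9r^2/4+\rho^2)^{1/2}$ are always distinct. Their class with $\sigma=-1$ has no common axis, so it is of type II or III. Finally, the principal values have only one class, which is diagonal and hence of type D or O. $\square$

In contrast to electromagnetism, the eigenvalues generically determine the observer up to a finite ambiguity.

\medskip\noindent{\bf Theorem 2.} {\em For a Weyl tensor of type I, II or III, each class with the correct invariants and type is measured by exactly $g/(1+m)$ observers. Here $g=4,2,1$, respectively, and $m$ is the number of common axes. For type I, the number of observers who measure given admissible values is as follows:}
\begin{center}
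\begin{tabular}{l|ccc}
&not axial&axial, $\rho>0$&principal\\\hline
strict&8&6&--\\
not strict&4&2&1
\end{tabular}
\end{center}

{\em Proof.} The observers who measure a given class form one orbit of the group $G$ of complex rotations that commute with $Q$. For these types $Q$ has one Jordan block per eigenvalue, so every $O\in G$ is a polynomial in $Q$. It is therefore symmetric, and $O^2=1$. Such a polynomial equals $\pm1$ on each Jordan block. With three, two or one blocks, and with $\det O=1$, this leaves $g=4$, $2$ or $1$ elements. The stabilizer of an observer consists of the real elements of $G$. These are the identity and the half-turns about the common axes, which gives the first claim.

For type I, strict values have two classes. The class with $\sigma=-1$ has $m=0$, and the class with $\sigma=+1$ has $m=1$ or $m=0$ according to whether the values are axial. The remaining values have one class, with $m=3$ if they are principal, $m=1$ if they are otherwise axial, and $m=0$ if they are not axial. $\square$

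Theorem 1 also gives the range of the tendicities by themselves. Let $r_1\leq r_2\leq r_3$ be the real parts of the roots. For type I, a traceless triple of tendicities is measured by some observer if and only if
\begin{equation}\label{wedge}
\lambda_{E1}\leq r_1,\qquad\lambda_{E3}\geq r_3.
\end{equation}
For types II and III the same holds, except that the triple $(r_1,r_2,r_3)$ is omitted. The vorticities obey the same rule with imaginary parts.

Necessity of (\ref{wedge}) is Bendixson's classical bound: $\re q_k=v^\dagger\E v$ for a unit eigenvector $v$ of $Q$. For sufficiency we adapt the standard construction for general complex matrices \cite{MOA}. By Horn's theorem \cite{Horn}, conditions (\ref{wedge}) give a real symmetric matrix $H$ with eigenvalues $\lambda_{Ek}$ and diagonal $\re q_k$. Let $U$ be the upper triangular matrix with diagonal $q_k$ and entries $2H_{ij}$ above it. Then $U=H+{\rm i}H'$ with $H'$ Hermitian and traceless. The traces of $H$ and $H'$ satisfy (\ref{inv}), and all real combinations of $H$ and $H'$ have real eigenvalues. The eigenvalues of $H$ and $H'$ are therefore admissible, and Theorem 1 applies. It remains to exclude $\lambda_{Ek}=r_k$ for types II and III. In that case the equation for $\I_1$ would give $\tr QQ^\dagger=\sum_k|q_k|^2$, so that $Q$ would be normal and hence diagonalizable.

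Two conclusions about invariants follow. First, {\em the middle tendicity is independent of the observer exactly for types D, N and O}. For these types it equals $\re q$ by (\ref{axial}), as is familiar from tidal tensors in Kerr spacetimes \cite{Marck}. For the other types, (\ref{wedge}) shows that it takes every real value.

Second, the angles in the invariants of \cite{DB} cannot be avoided: {\em a function of the six eigenvalues that is observer-independent for all Weyl tensors is, away from the origin, a function of $\I_1$ alone.} To see this, note that any nonzero values are measured in some nonzero Weyl tensor. If its type is D or N, we change the observer so that $\rho>0$; by Theorem 1(b) the new values also occur for type II or III. In a tensor of type I, II or III we can then pass to $S_E=S_B=0$ and any sufficiently large $W$, by (\ref{Wbound}). The resulting eigenvalues depend only on $\I_1$ and $W$, and we may choose the same $W$ for any two starting points.

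So far we have worked at one point, where every observer is normal to some slicing. In an extended region the observers must also be hypersurface-orthogonal. Consider a region of type I, with continuous Weyl tensor and continuous, strictly admissible eigenvalue fields. A class without a common axis then defines, locally, four continuous observer fields. Indeed, at least two of the $y_k$ are nonzero; we take them positive and obtain the third from $s$. The resulting $Q$ is continuous and has simple eigenvalues, so it can be matched continuously to the given Weyl tensor by pairing eigenvectors. Near a point where the values are not axial, at most eight $C^1$ slicings can therefore produce the prescribed fields. There need not be any, since none of the eight observer fields has to be hypersurface-orthogonal.

This obstruction disappears for Lipschitz slicings, whose normal observers are defined almost everywhere. In a frame in which $Q$ is diagonal, $G$ consists of the identity and the half-turns about the axes. The observers of one class thus have components $(u^0,\pm u^1,\pm u^2,\pm u^3)$, with an even number of minus signs. They are linearly independent whenever $u^1u^2u^3\neq0$, which is the generic case, and their sum points along the principal observer $(1,0,0,0)$.

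\medskip\noindent{\bf Theorem 3.} {\em Let the Weyl tensor be continuous and of type I on the closure of a bounded coordinate domain $\Omega$. On this closure, prescribe continuous, strictly admissible tendicities and vorticities, and a twist $\sigma$ whose class consists everywhere of four linearly independent observers. Suppose that the normal of a smooth time function $\tau_0$ is everywhere a combination of these four with positive coefficients. Then there is a Lipschitz time function $\tau$, uniformly as close to $\tau_0$ as we wish, whose normal observers measure the prescribed values almost everywhere in $\Omega$.}
\medskip

A suitable $\tau_0$ exists near any point, since we can choose its normal at that point to be the principal observer. If the principal observers are normal to a slicing of the whole domain, that slicing provides $\tau_0$.

{\em Proof.} We use convex integration (see \cite{BF,MS} for the method). Let $\theta^1,\dots,\theta^4$ be the covectors $-u_a$ of the four observers. We rescale them by a common continuous factor so that $d\tau_0=\sum_kw_k\theta^k$ with $w_k>0$ and $\sum_kw_k=3/2$. Let $F(x)$ be the polytope with the eight vertices $\theta^k$ and $2\theta^k$. It varies continuously, consists of timelike covectors with one time orientation, and contains $d\tau_0$ in its interior. We need a Lipschitz function whose gradient is a vertex of $F$ almost everywhere. Lengths below are Euclidean coordinate lengths, and $\|\cdot\|$ is the $L^2(\Omega)$ norm.

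Suppose that $\tau_n$ is smooth with $d\tau_n$ interior to $F$, and let $D_n(x)$ be the distance from $d\tau_n$ to the nearest vertex. At a given point write $d\tau_n=\sum_jp_j\zeta_j$ as a convex combination of the vertices $\zeta_j$, with all $p_j>0$ and with $p_1$ the largest weight. Since $d\tau_n-\zeta_1=\sum_{j\neq1}p_j(\zeta_j-\zeta_1)$, one of the covectors $\xi=p_j(\zeta_j-\zeta_1)/2$ has $|\xi|\geq D_n/14$. All weights remain positive along the segment between $d\tau_n-\xi$ and $d\tau_n+\xi$, so this segment is interior to $F$. By continuity it remains interior, with $|\xi|\geq D_n/15$, on a small ball around the point.

Choose finitely many disjoint such balls that fill almost all of the volume of $\Omega$. On each ball set $\psi_n=N^{-1}\chi\sin(N\xi\cdot x)$, where the cutoff $0\leq\chi\leq1$ equals one on most of the ball. Then $d\psi_n=\chi\,\xi\cos(N\xi\cdot x)+O(1/N)$. For large $N$, the function $\tau_{n+1}=\tau_n+\psi_n$ again has its gradient interior to $F$, and
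\begin{equation}\label{gain}
\|d\psi_n\|\geq\kappa\|D_n\|
\end{equation}
with a constant $\kappa>0$ independent of $n$. As $N\to\infty$, $\psi_n$ tends to zero uniformly and $d\psi_n$ tends to zero weakly. We may therefore also require $|\psi_n|\leq2^{-n}\epsilon$, and $|\langle d\tau_l,d\psi_n\rangle|\leq2^{-n}$ for all $l\leq n$. For $n>l$ this gives
\begin{equation}
\|d\tau_n-d\tau_l\|^2\leq\|d\tau_n\|^2-\|d\tau_l\|^2+2^{2-l}.
\end{equation}
The bounded sequence $\|d\tau_n\|^2$ is thus increasing up to errors that tend to zero. It converges, and the same inequality shows that $d\tau_n$ converges in $L^2$. Equation (\ref{gain}) now gives $\|D_n\|\to0$. The limit $\tau$ is Lipschitz, lies within $2\epsilon$ of $\tau_0$, and has a vertex of $F$ as its gradient almost everywhere. $\square$

As a first demonstration we return to the Schwarzschild slices of \cite{DB}, which are described by a parameter $0<\eta\leq1$ outside the horizon. In units of $M/R^3$ their eigenvalues are
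\begin{equation}
\lambda_E=\Big(1-\frac3\eta,\ 1,\ \frac3\eta-2\Big),\qquad\lambda_B=(-\rho,0,\rho),
\end{equation}
with $\rho=3\sqrt{1-\eta}/\eta$. These are the axial values based on $q=1$, and $\rho$ covers $[0,\infty)$. By Theorem 1(c), no other slicing can produce any further eigenvalues.

For $\eta<1$ we find $b_k=0$ and $T_1=T_3=\rho^2$, so that $f\propto t(\rho^2-t)^2$. The root $t=\rho^2$, with $\sigma=+1$, is the Schwarzschild field, for which $\B_{\hat R\hat\phi}=\rho$ is the only independent nonzero component of $\B$. The root $t=0$, with $\sigma=-1$, has the same $\E$ but
\begin{equation}
\B_{\hat R\hat\theta}^2=\frac{\rho^2}{2-\eta},\qquad\B_{\hat\theta\hat\phi}^2=\frac{(1-\eta)\rho^2}{2-\eta},\qquad\B_{\hat R\hat\phi}=0.
\end{equation}
This field shares all six eigenvalues and all four invariants with Schwarzschild. It is nevertheless of type II, and the twist tells the two apart.

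For a type I example, take the Kasner spacetime with exponents $(-2,3,6)/7$ at proper time $\tau$. In units of $6/(49\tau^2)$ the roots are $(-3,1,2)$, so that $\I=7$ and $\J=3$. The tendicities $(-4,0,4)$ satisfy (\ref{wedge}), and $\I_1$ then requires $\sum_k\lambda_{Bk}^2=18$. For such values
\begin{equation}
a=25+7\cos2\varphi,\qquad c=S_B\sin\varphi+18\cos\varphi\sin^2\varphi.
\end{equation}
For the vorticities $(-3,0,3)$ we have $S_B=0$ and $6c^2\leq288<18^3\leq a^3$, so the values are strictly admissible. Here $b_k=0$ and $f=t(\frac{21}2-t)(\frac{15}2-t)$, and the two classes are
\begin{equation}
(y_1^2,y_2^2,y_3^2)=\left(\tfrac{21}4,0,\tfrac{15}4\right)\quad\mbox{and}\quad\left(\tfrac32,\tfrac{15}2,0\right).
\end{equation}
Neither has a common axis, so exactly eight observers measure these values. The vorticities $\sqrt3\,(-1,-1,2)$ give the same $\I_1$, but $S_B=18\sqrt3$. At $\varphi=\pi/2$ we then have $a^3=6c^2$, $da/d\varphi=0$ and $dc/d\varphi=-18$, so (\ref{adm}) fails for slightly smaller $\varphi$. These vorticities never occur together with the tendicities $(-4,0,4)$, although each triple occurs separately.

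In summary, conditions (\ref{adm}) are the gravitational counterpart of (\ref{EM}). They are the only restrictions on the tendicities and vorticities at a point of type I, while Theorem 1 gives the exact modifications for the algebraically special types. The invariants, the eigenvalues and, in the strict case, the twist determine the tendex and vortex fields up to a rotation. Generic eigenvalue fields of type I allow at most eight smooth slicings near a point, yet they can be attained locally, almost everywhere, by a Lipschitz slicing.

\end{document}
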